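\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\FF}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fix}{Fix}

\title{A complete diversity theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inozemtsev and Kupavskii proved an analogue of Frankl's diversity theorem for intersecting families of permutations of $\{1,\dots,n\}$. It holds for sufficiently large $n$ and treats the diversities $k!-(k-1)!$. For all $n\ge15$ and every $\gamma_0\le (n-2)!-(n-3)!$, we determine the largest intersecting families of permutations with diversity at least $\gamma_0$. The main step is a Kruskal--Katona theorem for permutations, which gives, for every $m$, the largest number of permutations that intersect each of $m$ given ones.
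\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. A family of sets is \emph{intersecting} if no two of its members are disjoint. Two families are \emph{cross-intersecting} if every member of one meets every member of the other. The \emph{maximum degree} $\Delta(\FF)$ is the largest number of members of $\FF$ that share an element, and the \emph{diversity} of $\FF$ is $\gamma(\FF)=|\FF|-\Delta(\FF)$.

For uniform families of sets, the trade-off between size and diversity is well understood. Erd\H os, Ko and Rado \cite{EKR} found the largest intersecting family, and Hilton and Milner \cite{HM} the largest one of positive diversity. Frankl \cite{Fr}, and in the diversity form Kupavskii and Zakharov \cite{KZ}, proved sharp bounds for a sequence of larger thresholds. Kupavskii \cite{Ku} then obtained a complete version, with an arbitrary lower bound on the diversity.

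Let $\Sigma_n$ be the set of permutations of $[n]$. We view $\sigma\in\Sigma_n$ as the set of \emph{cells} $(i,\sigma(i))\in[n]^2$, and write $\Fix\sigma$ for its set of fixed points. The families $\FF$ and $\alpha\FF\beta$, where $\alpha,\beta\in\Sigma_n$, are called \emph{isomorphic}. Let $d_m$ be the number of derangements of $m$ points, with $d_0=1$.

An intersecting family in $\Sigma_n$ has at most $(n-1)!$ members \cite{DF}, and equality forces diversity $0$ \cite{CK,LM}. Ellis \cite{El} proved the analogue of the Hilton--Milner theorem for large $n$, as conjectured in \cite{CK}. Recently Wen and Lv \cite{WL} proved it for $n\ge400$. At the other end, Wang and Xiao \cite{WX} showed that $\gamma(\FF)\le(n-2)!-(n-3)!$ for every intersecting $\FF\subset\Sigma_n$ with $n\ge500$, and \cite{WL} extends this to $n\ge400$.

Between these extremes we have the following result. For $2\le k\le n-2$, let $\EE_k$ consist of the permutations that move $1$ and fix all points of $[k+1,n]$, and of those that fix $1$ and at least one point of $[k+1,n]$.

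\begin{thm}[Inozemtsev and Kupavskii \cite{IK}]\label{thmIK}
Let $n$ be sufficiently large and $2\le k\le n-3$. If $\FF\subset\Sigma_n$ is intersecting and $\gamma(\FF)\ge k!-(k-1)!$, then $|\FF|\le|\EE_k|$. Equality implies that $\FF$ is isomorphic to $\EE_k$, or that $k=n-3$ and $\FF$ is isomorphic to $\EE_{n-2}$.
\end{thm}

We find the exact answer for every lower bound on the diversity, and we do so for all $n\ge15$. To describe the extremal families, order sets \emph{lexicographically}: $G\prec H$ if the least element of $G\triangle H$ lies in $G$. For $\{2,3\}\subset S\subset[2,n]$ put
\[
\EE(S)=\{\sigma\in\Sigma_n:\ \sigma(1)\ne1,\ \Fix\sigma\preceq S\}\ \cup\ \{\sigma\in\Sigma_n:\ \Fix\sigma\prec[n]\setminus S\}.
\]
We check in Section~\ref{sec2} that $\EE(S)$ is intersecting, and that its diversity and its size are, respectively,
\begin{equation}\label{eqsizes}
\gamma_S=\sum_{G\subset[2,n],\ G\preceq S}d_{n-|G|},\qquad
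N_S=(n-1)!-\sum_{G\subset[2,n],\ G\preceq S}\big(d_{|G|}-d_{n-|G|}\big).
\end{equation}
The family $\EE([2,n-k+1])$ is isomorphic to $\EE_k$. We call a set $S$ with $\{2,3\}\subset S\subset[2,n]$ \emph{admissible} if
\[
|S\cap[i]|>i/2\qquad\text{for all }3\le i\le\max S.
\]
The last admissible set is $\{2,3\}$. For it, $\gamma_{\{2,3\}}=(n-2)!-(n-3)!$ and $N_{\{2,3\}}=3(n-2)!-2(n-3)!$. Here is our main result.

\begin{thm}\label{thmmain}
Let $n\ge15$ and $1\le\gamma_0\le(n-2)!-(n-3)!$. Let $S$ be the lexicographically first admissible set with $\gamma_S\ge\gamma_0$. If $\FF\subset\Sigma_n$ is intersecting and $\gamma(\FF)\ge\gamma_0$, then
\[
|\FF|\le|\EE(S)|=N_S .
\]
Equality implies that $\FF$ is isomorphic to $\EE(S')$ for an admissible $S'\succeq S$ with $N_{S'}=N_S$. If $2|S|>\max S+2$, then necessarily $S'=S$.
\end{thm}

The bound is attained for every $\gamma_0$. For example, $\gamma_0=1$ gives the Hilton--Milner theorem for permutations for all $n\ge15$, and $\gamma_0=2$ gives the sharp bound $(n-1)!-d_{n-1}-2d_{n-2}+2$. The hypothesis of Theorem~\ref{thmIK} also turns out to be stronger than necessary.

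\begin{cor}\label{cor}
Let $n\ge15$ and $2\le k\le n-3$. The conclusions of Theorem~\ref{thmIK} hold for every intersecting $\FF\subset\Sigma_n$ with $\gamma(\FF)>k!-(k-1)!-d_k$. For $k<n/2$ this threshold is best possible.
\end{cor}

For sets, results of this kind rest on the Kruskal--Katona theorem \cite{Kr,Ka}. Our main tool is its counterpart for permutations. Earlier sharp results on cross-intersecting families in $\Sigma_n$ bound the product or the minimum of the two sizes \cite{El,WL,LYZ}. The following theorem determines all possible pairs of sizes.

\begin{thm}\label{thmKK}
Let $n\ge15$, let $\A,\B\subset\Sigma_n$ be cross-intersecting, and let $S\subset[n]$. Then
\[
|\A|>\sum_{G\subset[n],\ G\prec S}d_{n-|G|}\qquad\text{implies}\qquad|\B|\le n!-\sum_{G\subset[n],\ G\preceq S}d_{|G|}.
\]
\end{thm}

This is sharp for every value of $|\A|\ge1$: take $\A\subset\{\sigma:\Fix\sigma\preceq S\}$ and $\B=\{\sigma:\Fix\sigma\prec[n]\setminus S\}$. The extremal pairs are described in Theorem~\ref{thmgen} below.

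Two questions are left open. The first is what happens for $n\le14$. Some restriction is needed in Theorem~\ref{thmKK}, since it fails for $n=4$: the Klein four-group and the eight $3$-cycles are cross-intersecting, while the bound for $|\A|=4$ would be $6$. The second concerns diversities above $(n-2)!-(n-3)!$. They do not occur for $n\ge400$ by \cite{WL}, so there Theorem~\ref{thmmain} covers the whole range. For $15\le n<400$ it shows only that such a family would have fewer than $N_{\{2,3\}}$ members.

Unlike \cite{IK,WL,WX}, we do not use spread approximations. We split a cross-intersecting pair according to one cell, replace both parts by lexicographic pairs using induction, and glue the parts together. The gluing works if the degree of the cell is slightly above average. If no cell has this property, a second moment estimate gives a contradiction. The deduction of Theorem~\ref{thmmain} from Theorem~\ref{thmKK} follows the scheme used for sets in \cite{KZ,Ku}, and admissible sets are the analogue of the resistant pairs of \cite{Ku}. The way we bound eigenvalues of the derangement graph comes from \cite{El}.

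Section~\ref{sec2} compares the families $\EE(S)$, and Section~\ref{sec3} contains the spectral estimates. Theorems~\ref{thmKK} and~\ref{thmmain} are proved in Sections~\ref{sec4} and~\ref{sec5}.

\section{The families $\EE(S)$}\label{sec2}

The sequence $d_m$ is strictly increasing for $m\ge1$, and $d_1=0$ is its only zero. We also have $d_m\ge(m-1)d_{m-1}$ for $m\ge2$, and $|d_m-m!/e|<1/(m+1)$ for $m\ge1$. Throughout this section $n\ge15$.

\begin{lem}\label{lemE}
If $\{2,3\}\subset S\subset[2,n]$, then $\EE(S)$ is intersecting, $\gamma(\EE(S))=\gamma_S$ and $|\EE(S)|=N_S$.
\end{lem}
\begin{proof}
The members of the first part of $\EE(S)$ fix $2$ and $3$, and those of the second part fix $1$. If $\Fix\sigma\preceq S$ and $\Fix\pi\prec[n]\setminus S$, then $\Fix\sigma\prec[n]\setminus\Fix\pi$. So $\Fix\sigma$ is not a subset of $[n]\setminus\Fix\pi$, and $\sigma$ meets $\pi$. Thus $\EE(S)$ is intersecting.

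Exactly $d_{n-|G|}$ permutations have fixed-point set $G$, so the first part has size $\gamma_S$. The second part consists of the permutations fixing $1$, except those with fixed-point set $[n]\setminus G$ for some $G\subset[2,n]$, $G\preceq S$. This gives the size $N_S$.

Finally, the second part contains all permutations fixing $\{1,2\}$ and all permutations fixing $\{1,3\}$. Hence any cell other than $(1,1)$ is avoided by at least $(n-2)!-(n-3)!\ge\gamma_S$ members of $\EE(S)$.
\end{proof}

We define $\gamma_S$ and $N_S$ by \eqref{eqsizes} for all $S\subset[2,n]$. The \emph{cost} of a set $G\subset[2,n]$ is $d_{|G|}-d_{n-|G|}$, and the cost of a family is the sum of the costs of its members. For $i\in[n]$ and $W\subset[2,i]$, consider the \emph{block}
\[
\CC(W,i)=\{G\subset[2,n]:G\cap[i]=W\}.
\]
It is an interval in the lexicographic order, and its last set is $W$. We call $2|W|-i$ its \emph{excess}.

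\begin{lem}\label{lemblock}
The cost of a block has the same sign as its excess. If the excess is non-negative, every non-empty proper initial part of the block has positive cost. If the excess is non-positive, every non-empty proper final part has negative cost.
\end{lem}
\begin{proof}
We use downward induction on $i$. The case $i=n$ is clear. A block of excess $x$ with $i<n$ consists of a block of excess $x+1$ followed by a block of excess $x-1$. For $x\ge1$, the statements on the total cost and on initial parts follow at once by induction. The case $x\le-1$ is symmetric.

Let $x=0$. Taking complements inside $[i+1,n]$ replaces $|G|$ by $n-|G|$, so the total cost is $0$. A non-empty initial part of the first half has positive cost. Any longer proper initial part is the complement of a non-empty final part of the second half, so its cost is positive too. The statement on final parts follows by taking complements in the block.
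\end{proof}

\begin{lem}\label{lemcompare}
\begin{enumerate}[label=(\roman*)]
\item If $S\supset\{2,3\}$ is not admissible, then $N_{S'}>N_S$ for some $S'$ with $S\prec S'\preceq\{2,3\}$.
\item If $S$ is admissible and $S\prec S'\preceq\{2,3\}$, then $N_{S'}\le N_S$. The inequality is strict if $2|S|>\max S+2$.
\item If $\{2,3\}\prec S\prec\{2,4\}$, then $N_S<N_{\{2,3\}}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If the admissibility condition fails at $\max S$, then it also fails at $\max S-1$. So $|S\cap[i]|\le i/2$ for some $3\le i<\max S$. Put $S'=S\cap[i]$. The sets $G$ with $S\prec G\preceq S'$ form a non-empty proper final part of $\CC(S',i)$, which has negative cost.

(ii) The sets $G$ with $S\prec G\preceq\{2,3\}$ form the consecutive blocks $\CC(S\cap[i-1],i)$, where $i$ runs over $S\setminus\{2,3\}$ in decreasing order. All of them have non-negative excess, and the first has excess $2|S|-2-\max S$. Apply Lemma~\ref{lemblock}.

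(iii) The sets $G$ with $\{2,3\}\prec G\preceq S$ form a non-empty proper initial part of the block $\CC(\{2,4\},4)$, whose excess is $0$.
\end{proof}

\section{Derangement estimates}\label{sec3}

Let $D(m,z)$ be the number of permutations of $m$ points that fix none of $z$ given points. It is positive for $m\ge2$. For $z<m$ we have
\[
D(m,z+1)=D(m,z)-D(m-1,z),\qquad D(m,z)=mD(m-1,z)+zD(m-2,z-1),
\]
where the last term is omitted if $z=0$. The second identity is obtained by deleting an unrestricted point from its cycle. For $1\le z\le m-2$ the two identities give $D(m-1,z)\ge(m-2)D(m-2,z-1)\ge zD(m-2,z-1)$. Consequently,
\begin{align}
D(m,z)&\ge mD(m-1,z)&&\text{for }z\le m-1,\label{eqD1}\\
D(m,z)\le(m+1)D(m-1,z),\qquad D(m,z+1)&\le\tfrac m{m+1}D(m,z)&&\text{for }z\le m-2.\label{eqD2}
\end{align}

For real functions on $\Sigma_m$ we use the inner product given by the uniform measure. The \emph{density} of a random permutation $\sigma$ is $f(\tau)=m!\Pr[\sigma=\tau]$. For a partition $\lambda$ of $m$, let $\chi_\lambda$ be its irreducible character and $f^\lambda$ the corresponding isotypic component of $f$. If $\sigma'$ is an independent copy of $\sigma$, then $\|f^\lambda\|^2=\dim\lambda\cdot\Ex\chi_\lambda(\sigma^{-1}\sigma')$.

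Let $Tf(\pi)$ be the average of $f$ over the permutations disjoint from $\pi$, so that
\[
Tf(\pi)=\frac{m!}{d_m}\Pr[\sigma\cap\pi=\emptyset].
\]
The operator $T$ multiplies $f^\lambda$ by $\eta_\lambda=e_\lambda/\dim\lambda$, where $e_\lambda$ is the average of $\chi_\lambda$ over the derangements (see \cite{Re,El}).

Put $\xi(c)=\Pr[c\in\sigma]-1/m$ for each cell $c$, and $f^\circ=f-1-f^{(m-1,1)}$. Since $\chi_{(m-1,1)}=|\Fix|-1$, we have $\eta_{(m-1,1)}=-1/(m-1)$ and
\begin{equation}\label{eqlevel1}
\|f\|^2=1+(m-1)\sum_c\xi(c)^2+\|f^\circ\|^2,\qquad\sum_c\xi(c)^2=\Ex|\sigma\cap\sigma'|-1.
\end{equation}
Let $\pi$ be independent of $\sigma$, and let $g$ and $\zeta$ play the roles of $f$ and $\xi$ for $\pi$. If $\sigma$ and $\pi$ always intersect, then
\begin{equation}\label{eqcross}
0=\langle Tf,g\rangle=1-\sum_c\xi(c)\zeta(c)+\langle Tf^\circ,g^\circ\rangle .
\end{equation}

We use two results of Rasala \cite{Ra}. If $m\ge9$, then $\dim\lambda\ge m(m-3)/2$ unless $\lambda$ or its conjugate is $(m)$ or $(m-1,1)$. If $m\ge15$, then $\dim\lambda\ge m(m-1)(m-5)/6$ unless $\lambda$ or its conjugate belongs to
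\[
\Lambda=\{(m),\ (m-1,1),\ (m-2,2),\ (m-2,1,1)\}.
\]

\begin{lem}\label{lemeig}
Let $m\ge12$. Then $e_{(m-2,2)}$ and $e_{(m-2,1,1)}$ exceed $0.499$, and $|\eta_\lambda|\le\frac{1.7}{m(m-3)}$ for $\lambda\ne(m),(m-1,1)$. If $m\ge15$, then $|\eta_\lambda|\le\frac{2.81}{m(m-1)(m-5)}$ for $\lambda\notin\Lambda$.
\end{lem}
\begin{proof}
On a derangement with $j$ cycles of length two, the characters of $\Lambda$ take the values $1,-1,j,1-j$. The average of $j$ is $\kappa=\binom m2d_{m-2}/d_m\in(0.499,0.501)$. By Parseval's identity, $\sum_\lambda e_\lambda^2=m!/d_m<2.7183$. Hence $|e_\lambda|<0.85$ for $\lambda\ne(m),(m-1,1)$. Since $\kappa^2+(1-\kappa)^2\ge1/2$, we also get $|e_\lambda|<0.468$ for $\lambda\notin\Lambda$.

By Rasala's bounds, only the conjugates of the members of $\Lambda$ remain. The signs of the derangements sum to $\det(J-I)=\pm(m-1)$, where $J$ is the all-ones matrix. The signs weighted by $j$ therefore sum to $\pm\binom m2(m-3)$. So these conjugates satisfy $|\eta_\lambda|\le m^3/d_m$, which is below both bounds.
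\end{proof}

The next lemma is useful even when $\|f\|$ is very large.

\begin{lem}\label{lemsecond}
Let $m\ge8$, and let $\sigma,\sigma'\in\Sigma_m$ be independent with density $f$. Then
\[
\|Tf^\circ\|^2\le0.72\,\frac{\Ex(|\sigma\cap\sigma'|-1)^2}{(m-1)^2}+\frac1{m^2}.
\]
\end{lem}
\begin{proof}
Put $q=|\sigma\cap\sigma'|$ and $v=\frac{q-1}{m-1}$. Let $M$ be the number of permutations disjoint from both $\sigma$ and $\sigma'$. By \eqref{eqlevel1},
\[
\frac{m!}{d_m^2}\,\Ex M=\|Tf\|^2=1+\Ex v+\|Tf^\circ\|^2 .
\]
Since $e^v-1-v\le0.72v^2$ for $|v|\le1$, it suffices to prove that we always have
\begin{equation}\label{eqM}
M\,m!/d_m^2\le e^v+1/m^2 .
\end{equation}

We use the classical integral form of inclusion--exclusion (see \cite[Chapter 1]{Go}). If $\sigma\cup\sigma'$ contains $n_k$ partial permutations of size $k$, then
\[
M=\int_0^\infty\sum_k(-1)^kn_kx^{m-k}\,e^{-x}\,dx .
\]
The polynomial under the integral is a product over the cycles of $\sigma^{-1}\sigma'$. A fixed point contributes $x-1$. A cycle of length $\ell\ge2$ contributes $z^\ell+z^{-\ell}$, where $z+z^{-1}=x-2$. For $0\le x\le4$ we have $|z|=1$, so $|z^\ell+z^{-\ell}|\le2^{\ell/2}$. For $x\ge4$ we have $z>0$, so $z^\ell+z^{-\ell}\le(z^2+z^{-2})^{\ell/2}$. Put $\varphi(x)=\sqrt2$ on $[0,4]$ and $\varphi(x)=\sqrt{(x-2)^2-2}$ for $x\ge4$. H\"older's inequality gives
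\[
M\le\int_0^\infty|x-1|^q\varphi^{m-q}e^{-x}dx\le I_0^{1-q/m}I_1^{q/m},
\]
where $I_0=\int_0^\infty\varphi^me^{-x}dx$ and $I_1=\int_0^\infty|x-1|^me^{-x}dx\le m!/e+1$.

By Taylor's formula, $(y^2-2)^{m/2}\le y^m-my^{m-2}+\frac{m(m-2)}2y^{m-4}$ for $y\ge2$. The right-hand side is non-negative for all $y\ge0$. Substituting $y=x-2$, we obtain
\[
\frac{e^2I_0}{m!}\le1-\frac1{m-1}+\frac1{2(m-1)(m-3)}+\frac{e^22^{m/2}}{m!}\le e^{-1/(m-1)}\Big(1+\frac{0.6}{m^2}\Big).
\]
For the last step, note that the middle expression exceeds $e^{-1/(m-1)}$ by at most
\[
\frac1{(m-1)^2(m-3)}+\frac1{6(m-1)^3}+\frac{e^22^{m/2}}{m!}<\frac{0.5}{m^2},
\]
and that $e^{-1/(m-1)}>0.86$. Now $v=\frac qm-\frac{1-q/m}{m-1}$, and $e^v(1-q/m)\le1$ because $v\le q/m$. Hence
\[
\frac{e^2M}{m!}\le e^v\Big(1+\frac{0.6(1-q/m)}{m^2}\Big)\Big(1+\frac e{m!}\Big)\le\Big(e^v+\frac{0.6}{m^2}\Big)\Big(1+\frac e{m!}\Big).
\]
Since $(1+e/m!)\big(m!/(ed_m)\big)^2\le1+4/m!$, inequality \eqref{eqM} follows.
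\end{proof}

The last lemma of this section is needed only for Theorem~\ref{thmmain}.

\begin{lem}\label{lemdegree}
Let $n\ge15$, and let $\FF\subset\Sigma_n$ be intersecting with $|\FF|\ge3(n-2)!-2(n-3)!$. Then $\Delta(\FF)>0.4|\FF|>(n-2)!+(n-3)!$.
\end{lem}
\begin{proof}
Let $\sigma,\sigma'$ be independent uniform members of $\FF$, with density $f$. Put
\[
\theta=\frac{\Delta(\FF)}{|\FF|},\qquad W=\sum_c\xi(c)^2,\qquad Z=\Ex\chi_{(n-2,2)}(\sigma^{-1}\sigma')+\Ex\chi_{(n-2,1,1)}(\sigma^{-1}\sigma').
\]
Both terms of $Z$ are non-negative. We have $\|f\|^2\le\frac{n(n-1)(n-2)}{3n-8}\le\frac{n(n-3)}2$, so $\sum_{\lambda\notin\Lambda}\|f^\lambda\|^2\le\frac{n(n-3)}2(1-Z)$. Note that $\frac{2.81(n-3)}{2(n-1)(n-5)}<\frac18$. Thus \eqref{eqcross} with $g=f$ and Lemma~\ref{lemeig} give $0\ge1-W+0.499Z-(1-Z)/8$. Therefore
\begin{equation}\label{eqW}
W-\sqrt Z\ge\tfrac78+0.624Z-\sqrt Z>0.47 .
\end{equation}

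Next we bound $W$ from above. Let $\rho$ be the representation by permutation matrices on $V=\{v\in\mathbb R^n:\sum v_i=0\}$, and identify $\xi$ with the matrix of $\Ex\rho(\sigma)$. The variable $h=\sum_{c\in\sigma}\xi(c)$ has mean $W$, so
\[
W^2\le\Ex h^2=\big\langle\xi\otimes\xi,\ \Ex\,\rho(\sigma)\otimes\rho(\sigma)\big\rangle
\]
in the Frobenius inner product. The space $V\otimes V$ is the orthogonal sum of one copy of each representation in $\Lambda$. We evaluate the inner product on each of them.

The trivial representation contributes $W/(n-1)$. Let $u_i$ be the projection of the $i$-th basis vector onto $V$. The copy of $V$ is the image of the isometry $v\mapsto\sqrt{n/(n-2)}\sum_iv_i\,u_i\otimes u_i$. So it contributes
\[
\frac n{n-2}\sum_c\xi(c)^3\le\frac{n\theta-1}{n-2}\,W .
\]
The remaining two diagonal blocks of $\Ex\,\rho(\sigma)\otimes\rho(\sigma)$ have total squared norm $Z$, and $\xi\otimes\xi$ has norm $W$. So they contribute at most $W\sqrt Z$. Dividing by $W$, we get
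\[
W\le\frac1{n-1}+\frac{n\theta-1}{n-2}+\sqrt Z\le\frac{n\theta}{n-2}+\sqrt Z .
\]
By \eqref{eqW}, $\theta>0.47\cdot\frac{13}{15}>0.4$. Finally, $0.4(3n-8)(n-3)!>(n-1)(n-3)!=(n-2)!+(n-3)!$.
\end{proof}

\section{Proof of Theorem~\ref{thmKK}}\label{sec4}

The induction requires a more general setting. For disjoint $P,Q\subset[n]$, let $\Sigma_{P,Q}$ be the set of permutations that fix every point of $P$ and no point of $Q$. Put
\[
R=[n]\setminus(P\cup Q),\quad r=|R|,\quad a=|Q|,\quad b=|P|,\qquad X=\Sigma_{P,Q},\quad Y=\Sigma_{Q,P}.
\]
A member of $X$ and a member of $Y$ can share only cells of $R^2$. We call $\sigma\cap R^2$ the \emph{trace} of $\sigma$. In this section an \emph{isomorphism} is a map $\sigma\mapsto\alpha\sigma\beta$, where $\alpha$ and $\beta$ fix all points outside $R$. Isomorphisms preserve $X$ and $Y$, and they act transitively on the cells of $R^2$.

A \emph{pair} is a cross-intersecting pair $(\A,\B)$ with $\A\subset X$ and $\B\subset Y$. A pair $(\A',\B')$ \emph{dominates} it if $|\A'|\ge|\A|$ and $|\B'|\ge|\B|$. The domination is \emph{strict} if one of these inequalities is strict. A pair that is not strictly dominated is \emph{extremal}. Every pair is dominated by an extremal one.

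For $\G\subset2^R$ put
\[
X\gen\G=\{\sigma\in X:R\cap\Fix\sigma\in\G\},\qquad\G^*=\{H\subset R:R\setminus H\notin\G\},
\]
and define $Y\gen\G$ in the same way. If $\G$ is an \emph{up-set}, that is, closed under taking supersets, then $(X\gen\G,Y\gen{\G^*})$ is a pair. We call it the \emph{pair of $\G$}. Its sizes are
\begin{equation}\label{eqpair}
|X\gen\G|=\sum_{G\in\G}d_{a+r-|G|},\qquad|Y\gen{\G^*}|=|Y|-\sum_{G\in\G}d_{b+|G|}.
\end{equation}
The two indices in \eqref{eqpair} add up to $n\ge15$. So adding a set to $\G$ always changes at least one of the two sizes.

A \emph{segment} is a possibly empty initial part of $2^R$ in the lexicographic order. Segments are nested up-sets, and $\LL^*$ is a segment whenever $\LL$ is. By the previous remark, a segment is determined by the sizes of its pair.

\begin{thm}\label{thmgen}
Let $n\ge15$. For any disjoint $P,Q\subset[n]$, every extremal pair is isomorphic to the pair of a segment.
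\end{thm}

Theorem~\ref{thmKK} follows from the case $P=Q=\emptyset$. Indeed, $(\A,\B)$ is dominated by the pair of a segment. The hypothesis forces this segment to contain $S$, and \eqref{eqpair} then gives the bound.

We need two more lemmas. The first uses the Kruskal--Katona theorem \cite{Kr,Ka} in the following form. Among all families of $m$ subsets of $R$ of size $j$, the lexicographically first $m$ have the smallest upper shadow, and this shadow is a lexicographically initial family of $(j+1)$-sets.

\begin{lem}\label{lemcube}
If the pair of an up-set $\G$ is extremal, then there is a segment that has as many $j$-sets as $\G$ for every $j$.
\end{lem}
\begin{proof}
For each $j$, replace the $j$-sets of $\G$ by the same number of lexicographically first $j$-sets. The resulting family $\G'$ is an up-set by the Kruskal--Katona theorem, and its pair has the same sizes. Suppose that $\G'$ is not a segment. Let $F$ be the first set outside $\G'$ and $G$ the last set in $\G'$, so that $F\prec G$.

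If $|F|\ge|G|$, then the $|G|$ smallest elements of $F$ form a set $F'\preceq G$. Then $F'\in\G'$, and hence $F\in\G'$, which is false. So $|F|<|G|$.

The family $(\G'\setminus\{G\})\cup\{F\}$ is again an up-set. We have $F\ne\emptyset$ and $G\ne R$, because $\emptyset$ is the last set and $R$ is the first. Hence $d_{a+r-|F|}>d_{a+r-|G|}$ and $d_{b+|F|}<d_{b+|G|}$. By \eqref{eqpair}, both sizes have increased, a contradiction.
\end{proof}

For $r\ge1$ put $p=\min R$ and $R'=R\setminus\{p\}$. Let $X_1,Y_1$ consist of the members of $X,Y$ that fix $p$, and let $X_0,Y_0$ consist of the other members. Then $(X_1,Y_0)$ and $(X_0,Y_1)$ are again settings of the same kind, with $R'$ in place of $R$. We write $\A_i=\A\cap X_i$ and $\B_i=\B\cap Y_i$.

\begin{lem}\label{lemlow}
Let $r\ge2$, $\A\subset X$ and $|\A|\ge2$. Suppose that $|\A_1|\le|X_1\gen\LL|$ and $|\A_0|\ge|X_0\gen\LL|$ for some segment $\LL\subset2^{R'}$.
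\begin{enumerate}[label=(\roman*)]
\item We have $|\A|\ge\max(2,a+1)\,|\A_1|$.
\item If $1\le s\le r-1$, $\ r+a-s\ge3$ and $|\A|\ge D(r+a-s,a)$, then $|\A|>(r+a-s-1)\,|\A_1|$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $N=r+a$, $\ell_i=|X_i\gen\LL|$, and identify $R'$ with $[r-1]$.

(i) A set $G\in\LL$ contributes $d_{m-1}$ to $\ell_1$ and $d_m$ to $\ell_0$, where $m=N-|G|\ge a+1$. If $a\ge1$, this gives $\ell_0\ge a\ell_1$, as required. Let $a=0$. The first two sets together contribute $1$ to each of $\ell_0$ and $\ell_1$, and every later set has $d_m\ge d_{m-1}$. So either $\ell_0\ge\ell_1$, or $\LL=\{R'\}$ and $|\A_1|\le1$.

(ii) If all sets of $\LL$ contain $[s]$, then $|\A_1|\le D(N-s-1,a)\le|\A|/(N-s)$ by \eqref{eqD1}, and we are done. Otherwise $\LL$ includes all supersets of $[s]$. It suffices to show that $\ell_0+\ell_1>(N-s-1)\ell_1$. If $\LL=2^{R'}$, this follows from \eqref{eqD1}.

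So let $Z$ be the first set outside $\LL$, and put $h=\min(R'\setminus Z)$. Then $h\le s$. The segment $\LL$ is the disjoint union of the families
\[
\CC_i=\{G\subset R':G\cap[i]=(Z\cap[i-1])\cup\{i\}\},\qquad i\in R'\setminus Z .
\]
Put $j_i=|Z\cap[i-1]|+1$ and $w_i=|X_1\gen{\CC_i}|=D(N-1-j_i,\,a+i-j_i)$. By \eqref{eqD1},
\[
|X_0\gen{\CC_i}|+|X_1\gen{\CC_i}|=D(N-j_i,\,a+i-j_i)\ge(N-j_i)w_i .
\]
Since $j_h=h$, it follows that
\[
\ell_0+\ell_1-(N-h-1)\ell_1\ \ge\ \sum_i(h+1-j_i)w_i\ \ge\ w_h-\sum_{k=h+2}^{r-1}\ \sum_{i:\,j_i\ge k}w_i .
\]
If $j_i\ge k$, then all sets of $\CC_i$ contain the $k-1$ smallest elements of $Z$. So each inner sum is at most
\[
D(N-k,a)\le D(N-h-2,a)\le w_h/(N-h-1).
\]
There are fewer than $N-h-1$ inner sums, and $w_h=D(N-1-h,a)>0$. Hence $\ell_0+\ell_1>(N-h-1)\ell_1\ge(N-s-1)\ell_1$.
\end{proof}

We now prove Theorem~\ref{thmgen} by induction on $r$, with $n$ fixed. Let $(\A,\B)$ be an extremal pair. If one of the families is empty, then $(\A,\B)$ is the pair of $\emptyset$ or of $2^R$. This covers $r=0$, so assume that both families are non-empty.

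Suppose that some cell of $R^2$ lies in all members of $\A$. We may assume that it is $(p,p)$. Extremality implies that $\B\supset Y_1$ and that $(\A,\B_0)$ is extremal in $(X_1,Y_0)$. By induction, $(\A,\B_0)$ is isomorphic to the pair of a segment $\LL\subset2^{R'}$. Then $(\A,\B)$ is isomorphic to the pair of the segment $\{G\cup\{p\}:G\in\LL\}$. The same argument applies with $\A$ and $\B$ interchanged. It remains to derive a contradiction from the following assumption:
\begin{equation}\label{eqassume}
\text{no cell of $R^2$ lies in all members of $\A$ or in all members of $\B$.}
\end{equation}
It implies that $r\ge2$ and $|\A|,|\B|\ge2$.

Take any cell $c\in R^2$ and move it to $(p,p)$ by an isomorphism. By induction, there are segments $\LL_1,\LL_0\subset2^{R'}$ such that
\begin{equation}\label{eqfour}
|\A_1|\le|X_1\gen{\LL_1}|,\quad|\B_0|\le|Y_0\gen{\LL_1^*}|,\qquad|\A_0|\le|X_0\gen{\LL_0}|,\quad|\B_1|\le|Y_1\gen{\LL_0^*}| .
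\end{equation}
Choose $\LL_1$ as large as possible and $\LL_0$ as small as possible. If $\LL_0\subset\LL_1$, then
\[
\G=\LL_0\cup\{G\cup\{p\}:G\in\LL_1\}
\]
is an up-set whose pair dominates $(\A,\B)$. In that case all four inequalities in \eqref{eqfour} are equalities, and the pair of $\G$ is extremal. We call $c$ \emph{good} if $\LL_0\subsetneq\LL_1$, and consider two cases.

\subsection{Case 1. Some cell $c$ is good}

Every segment of $2^R$ either omits $R'$ or contains $\{p\}$. By Lemma~\ref{lemcube}, $\G$ omits a set of size $r-1$ or contains a set of size $1$. So the sets of $\G$ have a common element, or the sets of $\G^*$ do. Interchanging $\A$ and $\B$ replaces $\G,\LL_0,\LL_1$ by $\G^*,\LL_1^*,\LL_0^*$. We may thus assume that the sets of $\G$ have a common element.

By \eqref{eqassume}, $\A_0\ne\emptyset$, and so $\LL_0\ne\emptyset$. Hence the common element is not $p$. The sets of the segment $\LL_1$ therefore have a common element, and so all of them contain $p'=\min R'$. As $|\LL_1|\ge2$, we have $r\ge3$.

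In fact $r+b\ge4$. Otherwise $r=3$ and $b=0$, and $\G$ consists of the proper supersets of $\{p'\}$. Adding $\{p'\}$ to $\G$ would then increase the first size in \eqref{eqpair} and leave the second unchanged, since $d_1=0$.

Next we show that $(\A_1,\B_0)$ is extremal in $(X_1,Y_0)$. If not, then by induction it is strictly dominated by the pair of a segment. This segment is properly contained in $\LL_1$, by the choice of $\LL_1$ and the equalities in \eqref{eqfour}. So the last set $G$ of $\LL_1$ contributes $0$ to $|X_1\gen{\LL_1}|$. Since $G\notin\LL_0$, deleting $G\cup\{p\}$ from $\G$ leaves an up-set. Its pair has the same first size, and hence a larger second size. This contradicts extremality.

By induction, $(\A_1,\B_0)$ is isomorphic to the pair of $\LL_1$. As $\{p'\}\in\LL_1^*$, there is a cell $c'\in(R')^2$ such that $\B_0$ includes every member of $Y_0$ that contains $c'$. By \eqref{eqassume}, some $\sigma\in\A$ avoids $c'$.

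Delete the row and the column of $c'$ from $(R\cup P)^2$. This leaves a square board of side $r+b-1\ge3$. On this board, the trace of $\sigma$ and the diagonal cells of $P^2$ form a partial permutation. Extend it to a permutation of the board. Two of its non-trivial cyclic shifts are disjoint from it and from each other, so one of them also avoids $c$. Together with $c'$, this shift defines a member of $\B_0$ disjoint from $\sigma$, a contradiction.

\subsection{Case 2. No cell is good}

For each cell, either $\LL_0=\LL_1$ and \eqref{eqfour} holds with equalities, or $\LL_1\subsetneq\LL_0$. In both situations the choice of the segments gives
\[
|\A_0|\ge|X_0\gen{\LL_1}|,\qquad|\B_0|\ge|Y_0\gen{\LL_0^*}| .
\]
So Lemma~\ref{lemlow} applies to every cell of $R^2$. It applies to $\A$ as stated, and to $\B$ with $b$ in place of $a$.

\medskip\noindent\textbf{Bounds on the degrees.}
The pair of the segment formed by the supersets of the first $s$ points of $R$ has sizes
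\[
x_s=D(r+a-s,a),\qquad y_s=|Y|-D(r+b,b+s).
\]
In particular $y_1=D(r+b-1,b)$. By extremality, $|\A|\ge x_1$ or $|\B|\ge y_1$. By symmetry, assume that $|\B|\ge y_1$.

For $c\in R^2$, let $\mu(c)$ and $\nu(c)$ be the proportions of members of $\A$ and of $\B$ that contain $c$. Put $K=1/\max_c\mu(c)$. Since the families are cross-intersecting, $\mu$ sums to at least $1$ over the trace of any member of $\B$. Likewise $\nu$ sums to at least $1$ over the trace of any member of $\A$. Lemma~\ref{lemlow}(i) now gives $a+1\le r$ and $b+1\le r$, whence $r\ge6$.

By Lemma~\ref{lemlow}(ii) with $s=1$, we have $\nu(c)<1/(r+b-2)$ for all $c$. So the trace of every member of $\A$ has at least $r+b-1$ cells. In particular $b\le1$, and the trace of every member of $Y$ has exactly $r-b$ cells. Hence $K\le r-b$.

Let $t\in[r-1]$ be largest with $|\B|\ge y_t$. If $t\le r-2$, then $|\B|<y_{t+1}$, and so $|\A|>x_{t+1}$ by extremality. Apply Lemma~\ref{lemlow}(ii) with $s=t+1$, or part (i) if $t=r-1$ or $r+a-t\le3$. This yields
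\begin{equation}\label{eqK}
\max(2,\ a+1,\ r+a-t-2)\le K\le r-b .
\end{equation}
In particular $15\le n=r+a+b\le2r-1$, so $r\ge8$.

\medskip\noindent\textbf{The second moment.}
Let $\sigma\in\A$ and $\pi\in\B$ be independent and uniform. Their traces have at least $r-1$ cells, so they extend uniquely to permutations $\hat\sigma,\hat\pi$ of $R$. These always intersect. We apply Section~\ref{sec3} to them with $m=r$, writing $f,\xi$ for $\hat\sigma$ and $g,\zeta$ for $\hat\pi$.

By symmetry, a given permutation of $R$ arises in this way from at most $|X|/r!$ members of $X$, and from at most $|Y|/r!$ members of $Y$. Therefore $\|f\|^2\le|X|/|\A|$ and $\|g\|^2\le|Y|/|\B|$. By \eqref{eqD2},
\[
|Y|-|\B|\le D(r+b,b+t)\le|Y|\Big(1+\frac1{r+b}\Big)^{-t}.
\]
It follows that
\begin{equation}\label{eqg}
\big(\|g\|^2-1\big)\Big(\Big(1+\frac1{r+b}\Big)^t-1\Big)\le1 .
\end{equation}

Write $\Pr[c\in\hat\sigma]=\mu(c)+w(c)$, where $w(c)$ is the probability that $c$ is the added cell. If $b=1$, then $w=0$. If $b=0$, then $\sum_cw(c)\le1$ and $\zeta(c)=\nu(c)-\frac1r<\frac2{r(r-2)}$. Thus
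\[
\sum_cw(c)\zeta(c)\le\omega:=\frac{2(1-b)}{r(r-2)} .
\]
Put $\bar\mu=r^{-2}\sum_c\mu(c)$, so that $1-1/r\le r\bar\mu\le1$. Then
\[
\sum_c(\mu(c)-\bar\mu)^2\le r\bar\mu\Big(\frac rK-r\bar\mu\Big)\le\frac rK-1+\frac1r .
\]
Since $\sum_c\zeta(c)=0$, identity \eqref{eqcross} gives
\[
1-\omega\le\sum_c(\mu(c)-\bar\mu)\zeta(c)-\langle Tf^\circ,g^\circ\rangle .
\]
By the Cauchy--Schwarz inequality and \eqref{eqlevel1} for $g$,
\[
(1-\omega)^2\le\big(\|g\|^2-1\big)\Big(\frac r{(r-1)K}-\frac1r+\|Tf^\circ\|^2\Big).
\]
If $b=0$, then $(1-\omega)^2\ge\frac r{r+1}$, and $\frac r{r+1}\big((1+\frac1r)^t-1\big)\ge(1+\frac1{r+1})^t-1$ by convexity. So for both values of $b$, \eqref{eqg} implies
\begin{equation}\label{eqkey}
\Big(1+\frac1{r+1}\Big)^t-1\ \le\ \frac r{(r-1)K}-\frac1r+\|Tf^\circ\|^2 .
\end{equation}
We finish by showing that \eqref{eqkey} is false.

\medskip\noindent\textbf{The subcase $t\ge2$.}
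Let $\sigma'$ be an independent copy of $\sigma$. Let $q$ be the number of common cells of their traces, and put $\hat q=|\hat\sigma\cap\hat\sigma'|$. Then $\hat q\le\min(r,q+2)$, so $(\hat q-1)^2=1+\hat q(\hat q-2)\le1+rq$. Also $\Ex q=\sum_c\mu(c)^2\le r/K$. By Lemma~\ref{lemsecond},
\[
\|Tf^\circ\|^2\le\frac{0.72\,r^2}{(r-1)^2K}+\frac2{r^2}.
\]
With $\delta=(r-2)/r^2$, inequality \eqref{eqkey} becomes
\begin{equation}\label{eqnum}
K\Big(\Big(1+\frac1{r+1}\Big)^t-1+\delta\Big)\le C_r:=\frac r{r-1}+\frac{0.72\,r^2}{(r-1)^2}.
\end{equation}
By \eqref{eqK}, we have $K\ge2$ and $K+t\ge r+a-2=n-b-2$. So $K+t\ge L:=\max(r-2,12)$.

Suppose first that $K\ge3$. The left-hand side of \eqref{eqnum} is at least $K\big(\frac t{r+1}+\delta\big)$. This function increases in $K$ and $t$, and is concave along the line $K+t=L$. So it is at least its value at $(K,t)=(3,L-3)$ or at $(L-2,2)$. If instead $K<3$, then $t\ge L-2$. In all cases, the left-hand side of \eqref{eqnum} is at least the minimum of
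\[
3\Big(\frac{L-3}{r+1}+\delta\Big),\qquad(L-2)\Big(\frac2{r+1}+\delta\Big),\qquad2\Big(\Big(1+\frac1{r+1}\Big)^{L-2}-1+\delta\Big).
\]
Each of these expressions decreases in $r$ for $8\le r\le14$ and increases for $r\ge14$. At $r=14$ they exceed $1.98$, $1.94$ and $1.93$, respectively. At $r=12$ they all exceed $2.2$. On the other hand, $C_r$ is decreasing, $C_{13}<1.93$ and $C_8<2.1$. So \eqref{eqnum} fails both for $r\ge13$ and for $8\le r\le12$.

\medskip\noindent\textbf{The subcase $t=1$.}
Now \eqref{eqK} gives $r+a-3\le K\le r-b$. Hence $a+b\le3$ and $r\ge12$, and also $r+a\ge14$. Since $|\A|>x_2$, inequality \eqref{eqD2} gives $\|f\|^2\le(r+a)(r+a+1)$. By Lemma~\ref{lemeig}, $\|Tf^\circ\|^2\le2.89\,\|f\|^2/(r(r-3))^2$. Multiplying \eqref{eqkey} by $r+1$, we obtain
\[
1\le\frac{r+1}{r-1}\Big(\frac{3-a}{r+a-3}+\frac1r\Big)+\frac{2.89\,(r+1)(r+a)(r+a+1)}{r^2(r-3)^2}.
\]
For fixed $a\le3$, the right-hand side decreases in $r$. At $(r,a)=(14,0),(13,1),(12,2),(12,3)$ it is less than $0.79$, $0.81$, $0.89$ and $0.88$, respectively. This contradiction completes the proof of Theorem~\ref{thmgen}.\qed

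\section{Proof of Theorem~\ref{thmmain}}\label{sec5}

Let $\FF$ be a largest intersecting family with $\gamma(\FF)\ge\gamma_0$. By Lemma~\ref{lemE}, $|\FF|\ge N_{\{2,3\}}$. So Lemma~\ref{lemdegree} gives $\Delta(\FF)>(n-2)!+(n-3)!$.

We may assume that $(1,1)$ is a cell of maximum degree. Let $\A$ consist of the members of $\FF$ that move $1$, and $\B$ of those that fix $1$. Then $(\A,\B)$ is a pair in the setting $P=\emptyset$, $Q=\{1\}$. By Theorem~\ref{thmgen}, it is dominated by an extremal pair which is the pair of a segment $\LL\subset2^{[2,n]}$. This segment is non-empty because $|\A|\ge\gamma_0\ge1$. Let $S'$ be its last set. By \eqref{eqpair},
\[
\gamma_0\le|\A|\le\gamma_{S'},\qquad|\FF|\le N_{S'} .
\]

If $S'\succeq\{2,4\}$, then every member of $Y\gen{\LL^*}$ fixes $\{1,2\}$ or $\{1,3,4\}$. This would give $\Delta(\FF)=|\B|\le(n-2)!+(n-3)!$, which is false. If $\{2,3\}\prec S'\prec\{2,4\}$, then $|\FF|<N_{\{2,3\}}$ by Lemma~\ref{lemcompare}(iii), which is also false. Hence $S'\supset\{2,3\}$.

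By Lemma~\ref{lemE}, $\EE(S')$ is intersecting and has diversity at least $\gamma_0$. The choice of $\FF$ gives $|\FF|=N_{S'}$. So $(\A,\B)$ has the same sizes as the pair of $\LL$, and is itself extremal. By Theorem~\ref{thmgen}, $\FF$ is isomorphic to $\EE(S')$.

The set $S'$ is admissible, since otherwise Lemma~\ref{lemcompare}(i) would produce a larger family of at least the same diversity. Hence $S\preceq S'$, by the definition of $S$. Lemma~\ref{lemcompare}(ii) now gives $|\FF|=N_{S'}\le N_S$, and the inequality is strict if $S'\ne S$ and $2|S|>\max S+2$. As $\EE(S)$ has diversity at least $\gamma_0$, we must have $N_{S'}=N_S$. This proves Theorem~\ref{thmmain}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The set $S=[2,n-k+1]$ is admissible, $\EE(S)$ is isomorphic to $\EE_k$, and $\gamma_S=k!-(k-1)!$. The set immediately before $S$ is $S^-=S\cup\{n\}$, and $\gamma_{S^-}=\gamma_S-d_k$. So Theorem~\ref{thmmain} with $\gamma_0=\gamma_S-d_k+1$ gives $|\FF|\le|\EE_k|$.

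For $k\le n-4$ we have $2|S|>\max S+2$, so the extremal family is unique up to isomorphism. For $k=n-3$, the sets $G$ with $S\prec G\preceq\{2,3\}$ form the block $\CC(\{2,3\},4)$, whose excess is $0$. By Lemma~\ref{lemblock}, equality then requires $S'=S$ or $S'=\{2,3\}$.

Finally, $\EE(S^-)$ has diversity $k!-(k-1)!-d_k$ and size $|\EE_k|+d_{n-k}-d_k$. This exceeds $|\EE_k|$ when $k<n/2$.
\end{proof}

\end{document}
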